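\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\indent\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\pz}{\mathfrak{p}^{\{0\}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ud}{U_{\rm d}}
\newcommand{\oW}{\overline{W}}

\begin{document}

\begin{center}
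{\bf\Large A contour integral for asymptotically stable\\[1mm]
random walks killed on a finite set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm
{\it running head}: a contour integral for killed random walks

{\it key words}: killed random walk; stable domain of attraction; potential
function; first return time; singularity analysis

\begin{abstract}
Uchiyama determined the uniform asymptotic behaviour of the transition
probability of a walk on $\Z$ that is attracted to a strictly stable law of
index $1<\al<2$ and is killed on a finite set. We give a short proof of his
theorems under the same hypotheses. The generating function of the killed walk
continues analytically across the unit circle, and one contour integral yields
a single formula covering all starting points, end points and values of the
skewness. The asymptotic forms are read off from this formula, except in one
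quadrant of the one-sided case, where a count of crossings is added. No limit
theorem for conditioned walks is used.
\end{abstract}

\section{Introduction}

Consider a random walk $S_n=X_1+\cdots+X_n$, $S_0=0$, whose steps are
independent copies of an integer valued variable $X$, and write
$\phi(\theta)=Ee^{i\theta X}$. Two conditions are in force everywhere below.

\vskip2mm
1) The walk is attracted to a strictly stable law of index $1<\al<2$. That is,
for some $|\ga|\le 2-\al$ and some positive even function $L$, slowly varying
at infinity,
\begin{equation}\label{hyp}
1-\phi(\theta)\sim e^{\pm i\pi\ga/2}|\theta|^\al L(1/\theta)
\qquad(\theta\to\pm0).
\end{equation}

2) The walk is strongly aperiodic, so that $|\phi(\theta)|<1$ for
$0<|\theta|\le\pi$.
\vskip2mm

Under these conditions Uchiyama \cite{U} found the asymptotic form of the
probability of going from $x$ to $y$ in $n$ steps while avoiding a finite set,
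uniformly for $x$ and $y$ up to the order of the norming constant. His proof
extends Belkin's conditional limit theorem \cite{B} to moving starting points
and then makes it local by a method of Denisov and Wachtel \cite{DW}. When the
limit process jumps in one direction only, he also needs Doney's local theorems
for the half line \cite{D}, a ladder height representation of the potential
function, and local large deviation bounds.

We prove Theorems 1 to 5 and Proposition 2.1 of \cite{U} without these tools.
Two observations make this possible. First, the values of $1-\phi$ lie in a
sector strictly narrower than a half plane. Hence the generating functions of
the walk, free or killed, extend beyond the unit circle, although $X$ has
infinite variance and $L$ is arbitrary. Their coefficients are then given by
integrals with an exponentially decreasing weight, to which dominated
convergence applies. Second, we never replace the potential function by an
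approximation. Once it is subtracted, the remaining error is small relative to
the scaled position, whatever the skewness. Apart from this we use only
textbook facts on regular variation, random walks and stable processes.

The closest earlier arguments are Uchiyama's own. The decomposition of the
generating function in Section 4, including the subtraction of the potential
function and the treatment of the second difference of the free transition
probability, comes from his paper \cite{U1} on walks with finite variance.
There the inversion is made on the unit circle, where the integrals oscillate
and derivatives have to be estimated. In \cite{U2} he treats stable limits by
Fourier analysis when $L$ is constant, and notes that this restriction is hard
to remove by that approach. The contour we use is that of Flajolet and Odlyzko
\cite{FO}; see \cite{BS} for an application to killed walks with explicit
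generating functions. The sector property is known in ergodic theory as the
bounded angular ratio condition, and is equivalent to the Ritt resolvent
condition on $\ell^2$ (see \cite{LL}). For fixed $x$ and $y$ the subject goes
back to the ratio theorems of Kesten and Spitzer \cite{KS}, \cite{K}.

\section{Statements of results}

Our notation mostly follows \cite{U}. Let $p^n(x)=P[S_n=x]$, $p=p^1$, and
\[
a(x)=\sum_{n=0}^\infty[p^n(0)-p^n(-x)],\qquad a^\dagger(x)=a(x)+\one(x=0).
\]
It is classical that $a\ge0$ and $Ea(x+X)=a^\dagger(x)$
\cite[Sections 28, 29]{S}. Let $S_n^x=x+S_n$ and
$\sigma_A^x=\inf\{n\ge1:S^x_n\in A\}$, and put
\[
Q_A^n(x,y)=P[S_n^x=y,\ \sigma_A^x\ge n],\qquad
G_A(x,y)=\sum_{n=0}^\infty Q_A^n(x,y).
\]
We omit the subscript when $A=\{0\}$, and write $f^x(n)=Q^n(x,0)$. By
{\it duality} we mean the time reversal identity $Q_A^n(x,y)=Q_{-A}^n(-y,-x)$.

Choose increasing $c_n>0$ with $nc_n^{-\al}L(c_n)\to1$, and set
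\[
\ep_n=c_n/n,\qquad x_n=x/c_n,\qquad \La_n(x)=\ep_na^\dagger(x),\qquad
W_n(x)=\La_n(x)+|x_n|.
\]
Since $c_n$ varies regularly with index $1/\al$, we have $\ep_n\to0$,
$1/c_n=o(\ep_n)$ and $W_n(x)\ge c/n$. Here and below $c$ and $C$ are positive
constants whose values may change, and $M>1$ is arbitrary and fixed. We write
$b\ll b'$ if $b'>0$ and $b/b'\to0$, and $b\asymp b'$ if $c\le b/b'\le C$.

Let $Y$ be the stable process with $Ee^{i\tau Y_t}=e^{-t\psi(\tau)}$, where
$\psi(\tau)=e^{i({\rm sgn}\,\tau)\pi\ga/2}|\tau|^\al$. Its density
$\fp_t$ is smooth and everywhere positive \cite{Z}. For $\xi\ne0$ let
$\ff^{\,\xi}(t)$ be the density of the time at which $\xi+Y$ first hits $0$,
and let $\pz_t(\xi,\eta)$ be the transition density of the process killed at
that time. We take continuous versions, with $\ff^{\,0}(t)=0$ and
$\pz_t(\xi,\eta)=0$ for $\xi\eta=0$ (see Section 8). Finally put
\begin{gather*}
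\kappa=\frac{(1-1/\al)\sin(\pi/\al)}{\pi\,\fp_1(0)},\qquad
\kappa_\pm=-\frac{\Gamma(1-\al)}{\pi}\sin\frac{\pi(\al\pm\ga)}2,\\
\fa(\xi)=\kappa_\pm|\xi|^{\al-1}\quad(\pm\xi\ge0),\qquad
d_n(x)=\La_n(x)-\fa(x_n).
\end{gather*}
The constant $\kappa_\pm$ is zero if $\pm\ga=2-\al$ and positive otherwise.

\vskip3mm
{\bf 2.1. The walk killed at the origin.}

\begin{Thm}\label{T1}
For every $|\ga|\le2-\al$, uniformly for $x,y\in\Z$, as $n\to\infty$
\begin{equation}\label{master}
\begin{split}
c_nQ^n(x,y)={}&\pz_1(x_n,y_n)+d_n(x)\ff^{\,-y_n}(1)+\ff^{\,x_n}(1)d_n(-y)\\
&+\kappa\,d_n(x)d_n(-y)+o\big(W_n(x)W_n(-y)\big).
\end{split}
\end{equation}
In particular, on taking $x=y=0$, we have $f^0(n)\sim\kappa c_n/n^2$.
\end{Thm}

The last assertion is Theorem 1 of \cite{U}. The next result contains Theorem 2
of \cite{U} (the case $|\ga|<2-\al$) and Proposition 2.1 of \cite{U} (the case
$\ga=2-\al$).

\begin{Thm}\label{T2}
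Uniformly for $|x_n|\vee|y_n|\le M$, as $n\to\infty$
\[
Q^n(x,y)\sim\begin{cases}
a^\dagger(x)f^0(n)a^\dagger(-y)&(|x_n|\ll\La_n(x),\ |y_n|\ll\La_n(-y)),\\[1mm]
\ff^{\,x_n}(1)a^\dagger(-y)/n&(|x_n|\ge1/M,\ |y_n|\ll\La_n(-y)),\\[1mm]
a^\dagger(x)\ff^{\,-y_n}(1)/n&(|x_n|\ll\La_n(x),\ |y_n|\ge1/M),\\[1mm]
\pz_1(x_n,y_n)/c_n&(|x_n|\wedge|y_n|\ge1/M).
\end{cases}
\]
If $|\ga|=2-\al$, the quadrant $\ga x>0>\ga y$ is excluded from the last line.
The condition $|x_n|\ll\La_n(x)$ is equivalent to $x_n\to0$, except when
$|\ga|=2-\al$ and $\ga x>0$; the same holds with $-y$ in place of $x$.
\end{Thm}

\vskip2mm
{\bf 2.2. Case $\ga=2-\al$ with $x\ge0$.}
\vskip2mm

Here $Y$ has no negative jumps; the case $\ga=\al-2$ follows by reflection. For
$\xi>0$ the process cannot pass below $0$ without hitting it, so
$\pz_t(\xi,\eta)=0$ for $\eta<0$. Moreover
\cite[Theorem VII.1, Corollary VII.3]{Bt}
\begin{equation}\label{onesided}
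\ff^{\,\xi}(1)=\xi\,\fp_1(-\xi),\qquad
\int_0^\infty e^{-zt}\ff^{\,\xi}(t)\,dt=e^{-\xi z^{1/\al}}\qquad(\xi,z>0).
\end{equation}
Put $K_t(\eta)=\lim_{\xi\downarrow0}\pz_t(\xi,\eta)/\xi$ for $\eta>0$; the limit
is shown to exist in Section 5. Let $Z_1,Z_2,\dots$ be the absolute values of
the successive strict descending ladder increments of $S$, and let
$\Ud(r)=\sum_{k\ge0}P[Z_1+\cdots+Z_k\le r]$.

\begin{Thm}\label{T3}
Let $\ga=2-\al$. Uniformly for $0\le x_n\le M$, as $n\to\infty$
\[
Q^n(x,y)\sim\begin{cases}
\displaystyle\Big\{a^\dagger(x)f^0(n)+\frac{x_n}{n}\,\fp_1(-x_n)\Big\}
a^\dagger(-y)&(|y_n|\ll\La_n(-y)),\\[3mm]
\displaystyle\frac{a^\dagger(x)}{n}\,\ff^{\,-y_n}(1)+\frac{x_n}{c_n}K_1(y_n)
&(x_n\to0,\ 1/M\le y_n\le M).
\end{cases}
\]
In both lines the numerator $x_n$ may be replaced by $\Ud(x-1)/\Ud(c_n)$. If
$P[X\le-2]>0$, it may also be replaced by $\Ud(x)/\Ud(c_n)$.
\end{Thm}

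\begin{rem}
Theorem 3 of \cite{U} is written with $\Ud(x)/\Ud(c_n)$. If $P[X\le-2]=0$,
then $\Ud(x)=x+1$ and $f^x(n)=xp^n(-x)/n$ for $x\ge1$, so the shift to $x-1$ is
necessary for fixed $x\ge1$. It is immaterial when $x=0$ or $x\to\infty$. For
constant $L$ the form with $x_n$ appears in \cite{U2}.
\end{rem}

\vskip2mm
{\bf 2.3. Case $\ga=2-\al$ with $y<0\le x$.}
\vskip2mm

In this quadrant the error in (\ref{master}) can exceed the main term. As in
\cite[Theorem 4]{U} we impose the condition
\begin{equation}\label{tail}
\sum_{w=1}^\infty P[X\le-w]\,a(-w)^2<\infty\quad\mbox{and}\quad P[X\le-2]>0.
\end{equation}

\begin{Thm}\label{T4}
Let $\ga=2-\al$ and assume (\ref{tail}). Then $C^+=\lim_{x\to\infty}a(x)$
exists in $(0,\infty)$. Uniformly for $-M\le y_n<0\le x_n\le M$, as
$n\to\infty$:

\vskip1mm
{\rm(i)} if $x_n\wedge|y_n|\to0$, then
\[
Q^n(x,y)\sim a^\dagger(x)a^\dagger(-y)f^0(n)
+\frac{a^\dagger(x)|y_n|\fp_1(y_n)+a^\dagger(-y)x_n\fp_1(-x_n)}{n};
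\]

{\rm(ii)} if $x_n\wedge|y_n|\ge1/M$, then
$Q^n(x,y)\sim C^+\ff^{\,x_n-y_n}(1)/n$.
\end{Thm}

\vskip2mm
{\bf 2.4. Extension to a finite set.}
\vskip2mm

Let $A\subset\Z$ be finite and non-empty, and assume, as in \cite{U}, that
\begin{equation}\label{HA}
G_A(x,y)>0\quad\mbox{whenever $|x|\wedge|y|$ is large enough.}
\end{equation}
Put $u_A(x)=\lim_{|y|\to\infty}G_A(x,y)$; the limit is computed in (\ref{uA}).

\begin{Thm}\label{T5}
Under (\ref{HA}) the formulae for $Q^n(x,y)$ in Theorems \ref{T1} to \ref{T4}
hold for $Q^n_A(x,y)$, in the same ranges, after the following changes in their
main terms (including inside $d_n$): $a^\dagger(x)$ becomes $u_A(x)$,
$a^\dagger(-y)$ becomes $u_{-A}(-y)$, and $C^+$ becomes
$C_A^+=\lim_{x\to\infty}u_A(x)$.
\end{Thm}

\begin{rem}
This is the extension in Section 2.4 of \cite{U}, which includes Theorem 5
there. For negative $x$ the first formula of that theorem has to be read with
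$x_n\to0$; for $x_n\le-1/M$ the second line of Theorem \ref{T2} applies instead.
We do not treat the supplementary results of \cite{U}, such as those on
overshoots, on decay outside the natural range and on periodic walks.
\end{rem}

Section 3 sets up the contour integral, and Section 4 proves Theorems \ref{T1}
and \ref{T2}. Theorems \ref{T3}, \ref{T4} and \ref{T5} occupy Sections 5, 6
and 7. Section 8 supplies the inversion formulae and the positivity of the limit
densities. The Appendix gives a lower bound for $u_A$.

\section{Preliminary lemmas}

We may take $L$ bounded away from $0$ and $\infty$ on compact sets. Since
$\cos(\pi\ga/2)>0$, conditions 1) and 2) give
\begin{equation}\label{bar}
1-|\phi(\theta)|\asymp|1-\phi(\theta)|\asymp|\theta|^\al L(1/\theta)
\qquad(0<|\theta|\le\pi).
\end{equation}
Put $\psi_n(\tau)=n\{1-\phi(\tau/c_n)\}$, so that $\psi_n\to\psi$ pointwise. Fix
$1<\al'<\al<\al''<2$ and let $m(\tau)=|\tau|^{\al'}\wedge|\tau|^{\al''}$. By
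(\ref{bar}) and Potter's bounds \cite[Theorem 1.5.6]{BGT},
\begin{equation}\label{potter}
|\psi_n(\tau)|\ge c\,m(\tau),\qquad|\phi(\tau/c_n)|^n\le e^{-c\,m(\tau)}
\qquad(|\tau|\le\pi c_n).
\end{equation}
Integrals in $\theta$ are over $[-\pi,\pi]$ and integrals in $\tau$ are over
$\R$. An integrand containing $\psi_n(\tau)$ or $\phi(\tau/c_n)$ is understood
to vanish for $|\tau|>\pi c_n$.

\begin{lem}\label{La}
{\rm(i)} $d_n(x)\to0$ uniformly for $|x_n|\le M$. As $x\to\pm\infty$,
\[
a(x)L(x)/|x|^{\al-1}\to\kappa_\pm\quad\mbox{and}\quad a(x+1)-a(x)\to0.
\]

{\rm(ii)} If $\kappa_\pm>0$, then
\begin{equation}\label{trunc}
x\wedge R\le CR^{2-\al}L(R)\,a(\pm x)\qquad(x\ge0,\ R\ge1).
\end{equation}
\end{lem}

\begin{proof}
The function $\theta/(1-\phi(\theta))$ is integrable, so summing a geometric
series gives
\[
a(x)=\frac1{2\pi}\int\frac{1-e^{ix\theta}}{1-\phi(\theta)}\,d\theta,
\qquad\mbox{that is,}\qquad
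\ep_na(x)=\frac1{2\pi}\int\frac{1-e^{ix_n\tau}}{\psi_n(\tau)}\,d\tau.
\]
The Riemann--Lebesgue lemma shows $a(x+1)-a(x)\to0$. The formula
$\int_0^\infty(1-e^{-b\tau})\tau^{-\al}d\tau=-\Gamma(1-\al)b^{\al-1}$, valid for
${\rm Re}\,b\ge0$, shows that
$\fa(\xi)=\frac1{2\pi}\int(1-e^{i\xi\tau})\psi(\tau)^{-1}d\tau$. Since
$(|\tau|\wedge1)/m(\tau)$ is integrable, dominated convergence gives
$d_n(x)\to0$ uniformly for $|x_n|\le M$. Choosing $n$ with $|x_n|\to1$ gives the
asymptotics of $a$.

Let $\kappa_\pm>0$, so that $a(\pm x)\to\infty$, and take $j\ge1$ with
$p(\pm j)>0$. For $x\ge1$ and large $k$ we have
$a(\pm x)\ge p(\pm j)^ka(\pm(x+kj))>0$. Hence $a(\pm x)\asymp x^{\al-1}/L(x)$ on
all of $x\ge1$, and (\ref{trunc}) follows from Potter's bounds.
\end{proof}

With $R=\delta c_n$, inequality (\ref{trunc}) says that if $\kappa_\pm>0$, then
for each $\delta>0$ and all large $n$
\begin{equation}\label{trunc2}
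x_n\wedge\delta\le C\delta^{2-\al}\ep_n\,a(\pm x)\qquad(x\ge0),
\end{equation}
where $C$ does not depend on $\delta$.

For $|s|<1$ define
\begin{equation}\label{gs}
\begin{gathered}
g_s(x)=\sum_{n=0}^\infty p^n(x)s^n
=\frac1{2\pi}\int\frac{e^{-ix\theta}\,d\theta}{1-s\phi(\theta)},\\
a_s^\dagger(x)=g_s(0)-g_s(-x)+\one(x=0).
\end{gathered}
\end{equation}

\begin{lem}\label{Lsector}
There exist $\omega\in(\pi/2,\,\pi-\pi|\ga|/2)$ and $\rho\in(1,2)$ such that on
\[
\De=\{s\ne1:\ |s|\le\rho,\ |\arg(1-s)|\le\omega\}
\]
we have, uniformly in $s$ and $\theta$,
\begin{equation}\label{sector}
|1-s\phi(\theta)|\asymp|1-s|+|1-\phi(\theta)|,\qquad
|g_s(0)|\asymp\int\frac{d\theta}{|1-s|+|1-\phi(\theta)|},
\end{equation}
where $g_s$ is defined by the integral in (\ref{gs}).
\end{lem}

\begin{proof}
Suppose that some complex numbers lie in one sector with vertex $0$ and opening
$\vartheta<\pi$. Projecting on its bisector shows that the modulus of their sum
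is at least $\cos(\vartheta/2)$ times the sum of their moduli. The same holds
for integrals.

By (\ref{bar}), ${\rm Re}(1-\phi)\ge c|1-\phi|$. We can therefore fix $\beta$
and $\omega$ with
\[
\pi|\ga|/2\le\sup_{\theta\ne0}|\arg(1-\phi(\theta))|<\beta<\pi/2<\omega<\pi-\beta.
\]
Write $1-s\phi=(1-s)+s(1-\phi)$. If $s$ is close to $1$ and
$0\le\pm\arg(1-s)\le\omega$, then for every $\theta$ both summands lie in the
sector $-\beta\le\pm\arg\le\omega$, whose opening is less than $\pi$. This gives
the first relation. The numbers $1/(1-s\phi(\theta))$ then lie in the conjugate
sector, which gives the second.

On the rest of the closed unit disc ${\rm Re}(1-s\phi(\theta))\ge c$, by 2) and
compactness. Such a bound persists on the rest of $\De$ if $\rho$ is close to
$1$. There all the quantities in (\ref{sector}) are $\asymp1$.
\end{proof}

Thus $g_s(x)$, $a_s^\dagger(x)$ and $1/g_s(0)$ are analytic on $\De$. On the
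outer arc $\De\cap\{|s|=\rho\}$ they are bounded uniformly in $x$. Also, by
(\ref{sector}) and dominated convergence,
\begin{equation}\label{sto1}
a_s^\dagger(x)\to a^\dagger(x)\quad\mbox{and}\quad1/g_s(0)\to0
\qquad(s\to1,\ s\in\De).
\end{equation}

Let $\cC$ be the contour that comes from infinity along $\arg z=-\omega$,
follows the unit circle through $z=1$, and leaves along $\arg z=\omega$. Put
\[
\langle\Phi\rangle=\frac1{2\pi i}\int_\cC e^z\Phi(z)\,dz,\qquad
\cC_n=\{z\in\cC:1-z/n\in\De\}.
\]
{\it Whenever $s$ and $z$ occur together, $s=1-z/n$.} Let $b=b(n,x,y)>0$. We
say that a quantity is $O_*(b)$ if for large $n$ its modulus is at most
$C|z|^Cb$, for all $z\in\cC_n$ and all $x,y$ under consideration. We say that it
is $o_*(b)$ if, in addition, for each fixed $z\in\cC$ it is $o(b)$ uniformly in
these $x,y$. The $n$-th Taylor coefficient of $h$ at $0$ is denoted by $[s^n]h$.

\begin{lem}\label{Ltransfer}
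Let $h=h_{x,y}$ be analytic on $\De$ and bounded on the outer arc uniformly in
$x,y$. Let $b\ge c/n^2$, and let $\Phi=\Phi_{n,x,y}$ be continuous with
$|\Phi(z)|\le C|z|^Cb$ on $\cC$. If $h(s)=\Phi(z)+o_*(b)$, then uniformly in
$x,y$
\[
n\,[s^n]h=\langle\Phi\rangle+o(b).
\]
\end{lem}

\begin{proof}
This is the transfer argument of \cite{FO}. Cauchy's formula on the boundary of
$\De\setminus\{|1-s|<1/n\}$ gives
\[
n\,[s^n]h=\frac1{2\pi i}\int_{\cC_n}h(1-z/n)(1-z/n)^{-n-1}dz+O(n\rho^{-n}).
\]
On the straight parts of $\cC_n$ we have $|z|\le3n$ and
$|1-z/n|\ge1+|z\cos\omega|/n$. Hence $|1-z/n|^{-n-1}\le Ce^{-c|z|}$ on $\cC_n$,
while $(1-z/n)^{-n-1}\to e^z$. Subtract $\langle\Phi\rangle$, divide by $b$,
take the supremum over $x,y$ under the integral sign, and apply dominated
convergence.
\end{proof}

As in Lemma \ref{Lsector}, $|z+\psi(\tau)|\asymp|z|+|\tau|^\al$ for
$|\arg z|\le\omega$. For such $z\ne0$ define
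\[
\fg_z(\xi)=\frac1{2\pi}\int\frac{e^{-i\xi\tau}\,d\tau}{z+\psi(\tau)},\qquad
\fa_z(\xi)=\fg_z(0)-\fg_z(-\xi),\qquad\fr_z(\xi)=\fa(\xi)-\fa_z(\xi).
\]
For $z>0$, $\fg_z(\xi)$ is the Laplace transform of $t\mapsto\fp_t(\xi)$. By
scaling and analytic continuation,
\begin{equation}\label{g0}
\fg_z(0)=\fp_1(0)\Gamma(1-1/\al)\,z^{1/\al-1}.
\end{equation}

\begin{lem}\label{Lscale}
Uniformly for $x\in\Z$,
\[
\frac1{\ep_ng_s(0)}=\frac1{\fg_z(0)}+o_*(1),\qquad
\ep_na_s^\dagger(x)=\La_n(x)-\fr_z(x_n)+o_*(W_n(x)).
\]
Moreover $\fr_z(0)=0$, and $\fr_z'$ is continuous with $|\fr_z'|\le C|z|$ for
$z\in\cC$.
\end{lem}

\begin{proof}
We have $n\{1-s\phi(\tau/c_n)\}=z+s\psi_n(\tau)$. By (\ref{potter}) and
(\ref{sector}), its modulus is at least $c\{1+m(\tau)\}$ for $z\in\cC_n$. Hence
\[
\ep_ng_s(0)=\frac1{2\pi}\int\frac{d\tau}{z+s\psi_n(\tau)}\to\fg_z(0).
\]
By (\ref{sector}) we also have
$\ep_n|g_s(0)|\ge c\int_1^2(|z|+|\psi_n(\tau)|)^{-1}d\tau\ge c/|z|$. This proves
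the first formula. Next,
\[
\La_n(x)-\ep_na_s^\dagger(x)=\frac1{2\pi}\int(1-e^{ix_n\tau})k_n(\tau)\,d\tau,
\qquad
\fr_z(\xi)=\frac1{2\pi}\int(1-e^{i\xi\tau})k(\tau)\,d\tau,
\]
where
\[
k_n=\frac1{\psi_n}-\frac1{z+s\psi_n}
=\frac{z\,\phi(\tau/c_n)}{\psi_n(z+s\psi_n)}
\ \longrightarrow\ k=\frac z{\psi(z+\psi)}.
\]
Both $|\tau k_n|$ and $|\tau k|$ are at most $C|z||\tau|/\{m(1+m)\}$. This is
integrable at $0$ because $\al''<2$, and at infinity because $\al'>1$. The
assertions on $\fr_z$ follow. The error in the second formula is at most
$|x_n|\int|\tau||k_n-k|\,d\tau$, and the last integral is $o_*(1)$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Put $T_A^s(x,y)=\sum_{n\ge1}Q_A^n(x,y)s^n$ and $T^s=T^s_{\{0\}}$. Split a free
path of length $n$ at its first visit to $0$ among the times $1,\dots,n-1$, if
there is one. For $|s|<1$ this gives
\[
g_s(0)-a_s^\dagger(x-y)=T^s(x,y)+T^s(x,0)\{g_s(0)-a_s^\dagger(-y)\}.
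\]
The case $y=0$ reads $T^s(x,0)=1-a_s^\dagger(x)/g_s(0)$. Hence for all $x,y$
\begin{equation}\label{Ts}
T^s(x,y)=a_s^\dagger(x)+a_s^\dagger(-y)-a_s^\dagger(x-y)
-\frac{a_s^\dagger(x)a_s^\dagger(-y)}{g_s(0)}.
\end{equation}
This identity continues $T^s$ to $\De$. By (\ref{sto1}) the continuation is
continuous at $s=1$, and
\begin{equation}\label{green}
G(x,y)-\one(x=y)=T^1(x,y)=a^\dagger(x)+a^\dagger(-y)-a^\dagger(x-y).
\end{equation}
In particular $G(x,y)\to a^\dagger(x)$ as $|y|\to\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
For $n\ge1$, the first three terms of (\ref{Ts}) contribute
$p^n(y-x)-p^n(-x)-p^n(y)+p^n(0)$ to $Q^n(x,y)$. Multiplied by $c_n$ this is
\[
\frac1{2\pi}\int\phi(\tau/c_n)^n(1-e^{ix_n\tau})(1-e^{-iy_n\tau})\,d\tau
=\fe(x_n,y_n)+o(|x_ny_n|),
\]
where
\[
\fe(\xi,\eta)=\frac1{2\pi}\int e^{-\psi(\tau)}(1-e^{i\xi\tau})
(1-e^{-i\eta\tau})\,d\tau.
\]
Indeed $\int\tau^2|\phi(\tau/c_n)^n-e^{-\psi(\tau)}|\,d\tau\to0$ by
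(\ref{potter}).

To the last term of (\ref{Ts}) apply Lemma \ref{Lscale}, and then Lemma
\ref{Ltransfer} with $b=W_n(x)W_n(-y)/\ep_n$. Since
$\La_n(x)-\fr_z(x_n)=d_n(x)+\fa_z(x_n)$, we obtain
\[
c_nQ^n(x,y)=\fe(x_n,y_n)
-\Big\langle\frac{\{d_n(x)+\fa_z(x_n)\}\{d_n(-y)+\fa_z(-y_n)\}}{\fg_z(0)}
\Big\rangle+o\big(W_n(x)W_n(-y)\big).
\]
Expanding the product gives (\ref{master}), because Laplace inversion for the
stable process (Lemma \ref{Linv}) shows that
\begin{equation}\label{inv}
\begin{gathered}
-\Big\langle\frac1{\fg_z(0)}\Big\rangle=\kappa,\qquad
-\Big\langle\frac{\fa_z(\xi)}{\fg_z(0)}\Big\rangle=\ff^{\,\xi}(1),\\
\fe(\xi,\eta)-\Big\langle\frac{\fa_z(\xi)\fa_z(-\eta)}{\fg_z(0)}\Big\rangle
=\pz_1(\xi,\eta).
\end{gathered}
\end{equation}
This completes the proof.
\end{proof}

If we expand the same product in terms of $\La_n$ and $\fr_z$ instead,
(\ref{master}) takes the form
\begin{equation}\label{master2}
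\begin{split}
c_nQ^n(x,y)={}&\kappa\La_n(x)\La_n(-y)+\La_n(x)\fb(-y_n)+\fb(x_n)\La_n(-y)\\
&+\fc(x_n,y_n)+o\big(W_n(x)W_n(-y)\big),
\end{split}
\end{equation}
where
\[
\fb(\xi)=\Big\langle\frac{\fr_z(\xi)}{\fg_z(0)}\Big\rangle
=\ff^{\,\xi}(1)-\kappa\fa(\xi),\qquad
\fc(\xi,\eta)=\fe(\xi,\eta)
-\Big\langle\frac{\fr_z(\xi)\fr_z(-\eta)}{\fg_z(0)}\Big\rangle.
\]
By Lemma \ref{Lscale}, $\fb'$ and $\partial_\xi\partial_\eta\fc$ are bounded and
continuous, and
\begin{equation}\label{bc}
|\fb(\xi)|\le C|\xi|,\qquad|\fc(\xi,\eta)|\le C|\xi\eta|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
If $|y_n|\ll\La_n(-y)$, then (\ref{master2}) and (\ref{bc}) give
\begin{equation}\label{ysmall}
nQ^n(x,y)=a^\dagger(-y)\big\{\kappa\La_n(x)+\fb(x_n)+o(W_n(x))\big\}.
\end{equation}
When $|x_n|\ll\La_n(x)$, the expression in braces is $\sim\kappa\La_n(x)$. When
$1/M\le|x_n|\le M$, it is $\ff^{\,x_n}(1)+o(1)$, since $d_n(x)\to0$. If both
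$|x_n|$ and $|y_n|$ lie in $[1/M,M]$, then (\ref{master}) gives
$c_nQ^n(x,y)=\pz_1(x_n,y_n)+o(1)$. The limit densities are continuous and
positive on the compact sets concerned (Lemma \ref{Lpos}). This proves the
first, second and fourth lines, and the third is dual to the second.

Since $\La_n(x)$ is bounded for $|x_n|\le M$, the relation $|x_n|\ll\La_n(x)$
implies $x_n\to0$. On a half line where $\kappa_\pm>0$ the converse follows from
(\ref{trunc2}).
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $\ga=2-\al$. For $\xi\ge0$ we have $\fa(\xi)=0$, so (\ref{onesided}) and
(\ref{inv}) give
\[
\fb(\xi)=\xi\fp_1(-\xi),\qquad
\pz_1(\xi,\eta)=\fc(\xi,\eta)+\xi\fp_1(-\xi)\fa(-\eta).
\]
Consequently, locally uniformly in $\eta\ge0$,
\begin{equation}\label{K}
\frac{\pz_1(\xi,\eta)}{\xi}\ \longrightarrow\
K_1(\eta)=\fp_1(0)\kappa_-\eta^{\al-1}+\partial_\xi\fc(0,\eta)
\qquad(\xi\downarrow0).
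\end{equation}

The first line of the theorem is (\ref{ysmall}), because
$\kappa\La_n(x)+\fb(x_n)\asymp W_n(x)$ for $0\le x_n\le M$. In the range of the
second line, $d_n(x)=\La_n(x)$ and $d_n(-y)\to0$. Thus (\ref{master}) and
(\ref{K}) give
\[
c_nQ^n(x,y)=\La_n(x)\ff^{\,-y_n}(1)+x_nK_1(y_n)+o(W_n(x)).
\]
By Lemma \ref{Lpos} the main term is again $\asymp W_n(x)$, and the second line
follows. In both lines we are free to change the factor $x_n$ by $o(W_n(x))$,
so the next lemma finishes the proof.

\begin{lem}\label{LU}
Let $\ga=2-\al$. Uniformly for $0\le x_n\le M$,
\[
\Ud(x-1)/\Ud(c_n)=x_n+o(W_n(x)).
\]
If $P[X\le-2]>0$, the same holds with $\Ud(x)$ in place of $\Ud(x-1)$.
\end{lem}

\begin{proof}
We apply Wald's identity to truncated variables, a classical device of renewal
theory (cf.\ \cite{E}). The first claim is trivial for $x=0$. Let $1\le x\le R$
and $\ell(R)=E[Z_1\wedge R]$. Let $N$ be the first $k$ with
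$Z_1+\cdots+Z_k\ge x$, and put $\chi=Z_1+\cdots+Z_N-x$. Then $EN=\Ud(x-1)$ and
\[
x\le\sum_{k\le N}Z_k\wedge R\le x+\chi\wedge R.
\]
The walk $S^x$ enters $(-\infty,0]$ at the point $-\chi$, and $a(S^x_k)$ stopped
at that time is a non-negative martingale. Hence $Ea(-\chi)\le a(x)$. Wald's
identity and (\ref{trunc}) now give
\begin{equation}\label{wald}
x\le\Ud(x-1)\ell(R)\le x+CR^{2-\al}L(R)\,a(x).
\end{equation}

Take $R=x$ and $R=2x$, and recall that $a(x)=o(x^{\al-1}/L(x))$. It follows that
the monotone function $\ell$ is slowly varying and that $\Ud(r)\sim r/\ell(r)$.
This proves the claim for $\delta\le x_n\le M$, with any fixed $\delta>0$. For
$x_n\le\delta$ take $R=\delta c_n$. Since $\Ud(c_n)\ell(R)\sim c_n$,
(\ref{wald}) yields
\[
|\Ud(x-1)/\Ud(c_n)-x_n|\le o(x_n)+C\delta^{2-\al}\La_n(x),
\]
and $\delta$ is arbitrary.

Finally $0\le\Ud(x)-\Ud(x-1)\le1$ and $1/\Ud(c_n)=o(\ep_n)$. If $P[X\le-2]>0$,
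then $W_n(x)\ge c\,\ep_n$ by Lemma \ref{Lu}, which gives the second claim.
\end{proof}

\section{Upper bounds of $Q^n(x,y)$ and proof of Theorem \ref{T4}}

The following two lemmas hold for every $\ga$. Put $\oW_n=W_n\wedge1$ and
$D^s=T^s-T^1$.

\begin{lem}\label{Lup}
For all $n\ge1$ and $x,y\in\Z$, \ $c_nQ^n(x,y)\le C\,\oW_n(x)\oW_n(-y)$.
\end{lem}

\begin{proof}
By (\ref{master2}) and (\ref{bc}), $f^x(k)\le CW_k(x)/k$. The walk is recurrent,
so summation over $k>n$ and Karamata's theorem give
$P[\sigma^x_{\{0\}}>n]\le C\oW_n(x)$. The lemma is trivial for $n\le2$.
Otherwise cut the path at the times $j=\lfloor n/3\rfloor$ and $n-j$. By
duality,
\[
Q^n(x,y)\le P[\sigma_{\{0\}}^x>j]\ \sup_wp^{n-2j}(w)\ P[\sigma_{\{0\}}^{-y}>j].
\]
The middle factor is $O(1/c_n)$ by (\ref{potter}).
\end{proof}

\begin{lem}\label{LD}
For each fixed $w$, uniformly for $x\in\Z$,
\[
D^s(x,w)=a^\dagger(-w)\,\frac{\fr_z(x_n)-\La_n(x)}{\fg_z(0)}+o_*(W_n(x)).
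\]
\end{lem}

\begin{proof}
By Lemma \ref{Lscale}, $a_s^\dagger(-w)=a^\dagger(-w)+o_*(1)$, and the last term
of (\ref{Ts}) has the asserted form. The other three terms, less $T^1(x,w)$, add
up to
\[
-\frac1{2\pi}\int(1-e^{ix\theta})(1-e^{-iw\theta})
\frac{(1-s)\phi}{(1-\phi)(1-s\phi)}\,d\theta.
\]
Choose $\nu\in(1/\al,1)$ with $\al(1+\nu)<3$, which is possible as $1<\al<2$. By
(\ref{sector}), $|1-s|/|1-s\phi|\le C|1-s|^\nu|1-\phi|^{-\nu}$. So the modulus
of the integral is at most
\[
C|xw|\,|z/n|^\nu\int\theta^2|1-\phi|^{-1-\nu}d\theta
\le C|x_n|\,|z|\,c_nn^{-\nu},
\]
and $c_nn^{-\nu}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\it Step 1: counting crossings.} Let $x>0>y$. A path from $x$ to $y$ that
avoids $0$ jumps over it downwards exactly once more than upwards. Taking
expectations,
\begin{equation}\label{cross}
Q^n(x,y)=\sum_{w,v\ne0}J(w,v)V_n(w,v),
\end{equation}
where
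\[
J(w,v)=p(v-w)\{\one(w>0)-\one(v>0)\},\qquad
V_n(w,v)=\sum_{k+l=n-1}Q^k(x,w)Q^l(v,y).
\]
From (\ref{tail}), the inequality $a(-w)a(v)\le a(-w)^2+a(v)^2$ and
$E|X|<\infty$ we get
\begin{equation}\label{sums}
\sum_{w>0>v}a(-w)p(v-w)a(v)<\infty,\qquad\sum_{w<0<v}p(v-w)<\infty.
\end{equation}

{\it Step 2: the constant $C^+$.} For $w>0>v$, (\ref{green}), Lemma \ref{La} and
duality give
\begin{equation}\label{Gb}
G(x,w)\le G(w,w)=a(w)+a(-w)\le Ca(-w),\qquad G(v,y)\le Ca(v).
\end{equation}
Drop the negative terms of (\ref{cross}) and sum over $n$. This shows that
$G(x,y)\le C$ for all $x>0>y$. Therefore
$G(x,y)=\sum G(x,w)J(w,v)G(v,y)$, and the terms are dominated by a constant
times those in (\ref{sums}). Hence
\begin{equation}\label{Cplus}
\lim_{x\to\infty,\ y\to-\infty}G(x,y)=\sum_{w,v\ne0}a(-w)J(w,v)a(v).
\end{equation}
Letting $y\to-\infty$ first, we see that $C^+$ exists and equals this sum. By
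Lemma \ref{Lu} it is positive and $a^\dagger\asymp1$ on $[0,\infty)$. Thus
$W_n(x)\asymp\ep_n+x_n$ for $x\ge0$.

{\it Step 3: domination.} Let $n\ge2$. In each term of $V_n$ one of $k,l$ is at
least $(n-1)/2$. Bound the corresponding factor by its supremum, and sum the
other factor to a Green function. For $w>0>v$, Lemma \ref{Lup} and (\ref{trunc})
give $kQ^k(x,w)\le C\oW_k(x)a(-w)$ and $lQ^l(v,y)\le Ca(v)\oW_l(-y)$. With
(\ref{Gb}) we obtain
\begin{equation}\label{down}
nV_n(w,v)\le Ca(-w)a(v)\{\oW_n(x)+\oW_n(-y)\}\qquad(w>0>v).
\end{equation}
By (\ref{cross}) and (\ref{sums}) it follows that
$nQ^n(x,y)\le C\{\oW_n(x)+\oW_n(-y)\}$ for all $x>0>y$ and $n\ge1$. Use this
bound and $G\le C$ in the same splitting of $V_n$. Then
\begin{equation}\label{upc}
nV_n(w,v)\le C\{\oW_n(x)+\oW_n(-y)+\oW_n(-w)+\oW_n(v)\}\qquad(w<0<v).
\end{equation}
Under 1) we have $P[|X|>r]=O(r^{-\al}L(r))$ \cite[Section XVII.5]{F}, so by
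Karamata's theorem
\begin{equation}\label{big}
\sum_{w<0<v}p(v-w)\{\oW_n(-w)+\oW_n(v)\}
\le CE\big[|X|\{\ep_n+(|X|/c_n)\wedge1\}\big]=O(\ep_n).
\end{equation}

{\it Step 4: passage to the limit.} Let $x,y$ depend on $n$ within the range of
the theorem, and write $\xi=x_n$, $\zeta=|y_n|$. Passing to subsequences, we may
assume that either $\xi\wedge\zeta=O(\ep_n)$ or $\ep_n\ll\xi\wedge\zeta$.

In the first case the main term of (\ref{master}) is
\[
\kappa\La_n(x)\La_n(-y)+\La_n(x)\ff^{\,\zeta}(1)+\ff^{\,\xi}(1)\La_n(-y)
\asymp\ep_n(\ep_n+\xi+\zeta)\asymp W_n(x)W_n(-y),
\]
and (i) follows.

In the second case $x\to\infty$ and $y\to-\infty$. By (\ref{onesided}) and
(\ref{laplace}) below, $\fr_z(\xi)/\fg_z(0)=e^{-\xi z^{1/\al}}-1$. For fixed
$w,v\ne0$, Lemma \ref{LD} and its dual therefore give
\begin{align*}
T^s(x,w)&=T^1(x,w)+a(-w)\big(e^{-\xi z^{1/\al}}-1\big)+o_*(\xi),\\
T^s(v,y)&=T^1(v,y)+a(v)\big(e^{-\zeta z^{1/\al}}-1\big)+o_*(\zeta).
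\end{align*}
Since $T^1(x,w)\to a(-w)$ and $T^1(v,y)\to a(v)$, multiplication yields
\[
s\{T^s(x,w)T^s(v,y)-T^1(x,w)T^1(v,y)\}
=a(-w)a(v)\big(e^{-(\xi+\zeta)z^{1/\al}}-1\big)+o_*(\xi+\zeta).
\]
For large $n$ the $n$-th coefficient of the left side is $V_n(w,v)$. By Lemma
\ref{Ltransfer} and (\ref{inv}),
\[
nV_n(w,v)=a(-w)a(v)\,\ff^{\,\xi+\zeta}(1)+o(\xi+\zeta).
\]
By (\ref{sums}) and (\ref{down})--(\ref{big}), the pairs with $|w|\vee|v|>N$ in
(\ref{cross}) contribute at most $\delta_N(\xi+\zeta)+C\ep_n$ in modulus to
$nQ^n(x,y)$, where $\delta_N\to0$ as $N\to\infty$. Hence, by (\ref{Cplus}),
\begin{equation}\label{final4}
nQ^n(x,y)=C^+\ff^{\,\xi+\zeta}(1)+o(\xi+\zeta).
\end{equation}
As $\ff^{\,\xi+\zeta}(1)\asymp\xi+\zeta$, this contains (ii). It also gives (i)
in the present case. Indeed $a(x)$ and $a(-y)$ tend to $C^+$, we have
$nf^0(n)=o(\xi+\zeta)$, and (\ref{onesided}) shows that
$\ff^{\,\xi+\zeta}(1)=\ff^{\,\xi}(1)+\ff^{\,\zeta}(1)+O(\xi\zeta)$.
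\end{proof}

\section{Extension to general finite sets}

We prove Theorem \ref{T5}. Assume first that $0\in A$, and put
$A'=A\setminus\{0\}$, which we may suppose non-empty. A dot stands for an index
ranging over $A'$, and juxtaposition denotes the matrix product.

Splitting a path at its first, or last, intermediate visit to $A'$ gives, for
$|s|\le1$,
\begin{equation}\label{split}
T^s(x,y)-T_A^s(x,y)=T_A^s(x,\cdot)\,T^s(\cdot,y)=T^s(x,\cdot)\,T_A^s(\cdot,y).
\end{equation}
All the series converge absolutely by (\ref{green}). Put
$B_s=I+T^s(\cdot,\cdot)$. Then (\ref{split}) shows that
$T^s(x,\cdot)=T_A^s(x,\cdot)B_s$ and $\{I-T_A^s(\cdot,\cdot)\}B_s=I$. So $B_s$
is invertible on the closed unit disc, and
\begin{equation}\label{schur}
T_A^s(x,y)=T^s(x,y)-T^s(x,\cdot)B_s^{-1}T^s(\cdot,y).
\end{equation}
The matrix $B_s$ is continuous on the compact set $\De\cup\{1\}$. After
decreasing $\rho$, its inverse is therefore analytic and bounded on $\De$, and
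(\ref{schur}) continues $T_A^s$ to $\De$.

Define two commuting operations on functions $k(x,y)$ by
\[
\Pi k(x,y)=k(x,y)-T_A^1(x,\cdot)k(\cdot,y),\qquad
\hat\Pi k(x,y)=k(x,y)-k(x,\cdot)T_A^1(\cdot,y).
\]
The entries of $T_A^1(x,\cdot)$ and, by duality, of $T_A^1(\cdot,y)$ are hitting
probabilities, so they lie in $[0,1]$. By (\ref{split}),
$T_A^1=\Pi T^1=\hat\Pi T^1$. Letting $|y|$ or $|x|$ tend to infinity, we find
\begin{equation}\label{uA}
u_A(x)=\Pi[a^\dagger(x)],\qquad
u_{-A}(-y)=\lim_{|x|\to\infty}G_A(x,y)=\hat\Pi[a^\dagger(-y)].
\end{equation}
In particular $0\le a^\dagger-u_{\pm A}\le C$. Condition (\ref{HA}) holds for
$-A$ as well as for $A$, so Lemma \ref{Lu} gives
\begin{equation}\label{ucomp}
u_{\pm A}=a^\dagger+O(1),\qquad u_{\pm A}\asymp a^\dagger\ge c,\qquad
W_n\ge c\,\ep_n.
\end{equation}

Substitute
\[
T^s(x,\cdot)=T_A^1(x,\cdot)B_s+\Pi D^s(x,\cdot),\qquad
T^s(\cdot,y)=B_sT_A^1(\cdot,y)+\hat\Pi D^s(\cdot,y)
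\]
into (\ref{schur}). The result is the exact identity
\begin{equation}\label{exact}
T_A^s(x,y)-T_A^1(x,y)=\Pi\hat\Pi D^s(x,y)
-\Pi D^s(x,\cdot)\,B_s^{-1}\,\hat\Pi D^s(\cdot,y).
\end{equation}
By Lemma \ref{LD} and its dual the last term is $O_*(W_n(x)W_n(-y))$. It is
bounded on the outer arc, since $T^1(x,\cdot)$ and $T^1(\cdot,y)$ are bounded.
Lemma \ref{Ltransfer}, with $\Phi=0$ and $b=W_n(x)W_n(-y)/\ep_n$, yields
\[
c_nQ_A^n(x,y)=\Pi\hat\Pi[c_nQ^n](x,y)+o\big(W_n(x)W_n(-y)\big).
\]
Insert (\ref{master2}) on the right. For $w\in A'$ we have
$W_n(\pm w)=O(\ep_n)$ and $w_n=o(\ep_n)$. By (\ref{bc}) and (\ref{ucomp}), all
the error terms, and all the terms in which $\fb$ or $\fc$ has an argument
$\pm w_n$, are $o(W_n(x)W_n(-y))$. By (\ref{uA}), what remains is the main term
of (\ref{master2}) with $\ep_nu_A(x)$ and $\ep_nu_{-A}(-y)$ in place of
$\La_n(x)$ and $\La_n(-y)$. This is Theorem \ref{T1} for $A$.

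If $0\notin A$, translate $A$, $x$ and $y$ by a fixed integer. The relations
(\ref{ucomp}) persist, because $a$ has bounded increments. The variables $x_n$
and $y_n$ move by $O(1/c_n)=o(\ep_n)$. Since $\fb'$ and
$\partial_\xi\partial_\eta\fc$ are bounded and $\fc$ vanishes on the axes, the
resulting change in (\ref{master2}) is absorbed by the error. So Theorem
\ref{T1} holds for every $A$ satisfying (\ref{HA}). In view of (\ref{ucomp}),
the deductions of Theorems \ref{T2} and \ref{T3} from it apply unchanged, as
does the first case of Step 4 in Section 6.

It remains to extend (\ref{final4}). That relation is unaffected by a fixed
translation, so let $0\in A$ again. For $x,y\notin A$ the identity (\ref{cross})
holds for $Q_A$, with the sum taken over $w,v\notin A$. The bounds of Steps 2
and 3 persist because $Q_A^n\le Q^n$. In place of (\ref{Cplus}) we obtain
\[
\lim_{x\to\infty}u_A(x)=\lim_{y\to-\infty}u_{-A}(-y)
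=\sum_{w,v\notin A}u_{-A}(-w)J(w,v)u_A(v).
\]
Finally, (\ref{exact}) with $y=w$ fixed, together with Lemma \ref{LD} and
(\ref{uA}), gives
\[
T_A^s(x,w)-T_A^1(x,w)
=u_{-A}(-w)\frac{\fr_z(x_n)-\ep_nu_A(x)}{\fg_z(0)}+o_*(W_n(x)).
\]
The same formula for $-A$ gives its dual. These are all the inputs of Step 4,
which now yields (\ref{final4}) for $Q_A^n$ with the constant $C_A^+$. \qed

\section{Some properties of $\ff^{\,\xi}$ and $\pz_t$}

For $z>0$ and $\xi,\eta\ne0$, the Laplace transforms in $t$ of $\fp_t(\xi)$,
$\ff^{\,\xi}(t)$ and $\pz_t(\xi,\eta)$ are, respectively,
\begin{equation}\label{laplace}
\fg_z(\xi),\qquad\frac{\fg_z(-\xi)}{\fg_z(0)},\qquad
\fg_z(\eta-\xi)-\frac{\fg_z(-\xi)\fg_z(\eta)}{\fg_z(0)}.
\end{equation}
The second is the standard formula for the hitting time of a point
\cite[Section II.5]{Bt}, and the third follows from it by the strong Markov
property. The third can also be written as
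\begin{equation}\label{laplace2}
\fa_z(\xi)+\fa_z(-\eta)-\fa_z(\xi-\eta)-\fa_z(\xi)\fa_z(-\eta)/\fg_z(0).
\end{equation}

\begin{lem}\label{Linv}
The densities $\ff^{\,\xi}(t)$ and $\pz_t(\xi,\eta)$ have versions that are
jointly continuous for $t>0$, $\xi,\eta\in\R$, and real analytic in $t$. These
versions satisfy (\ref{inv}).
\end{lem}

\begin{proof}
For $|\arg z|\le\omega$ we have $|\fg_z(\xi)|\le C|z|^{1/\al-1}$. By (\ref{g0}),
each function $\Phi$ in (\ref{laplace}) is analytic in this sector and bounded
there for $|z|\ge1$, uniformly in $\xi,\eta$. The vertical line in the Laplace
inversion formula for $\Phi(z)/z$ can therefore be bent onto $\cC$.
Differentiating in $t$ shows that the corresponding density is
$(2\pi i)^{-1}\int_\cC e^{tz}\Phi(z)\,dz$. This gives the regularity. Since
$\int_\cC e^{tz}dz=0$, it also agrees with our conventions at $\xi=0$ and
$\eta=0$.

The last two identities in (\ref{inv}) follow on taking $t=1$ and noting that
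$\fe(\xi,\eta)=\fp_1(\eta-\xi)-\fp_1(-\xi)-\fp_1(\eta)+\fp_1(0)$. The first
follows from (\ref{g0}), Hankel's formula $\langle z^{-b}\rangle=1/\Gamma(b)$
with $b=1/\al-1$, and the reflection formula for $\Gamma$.
\end{proof}

\begin{lem}\label{Lpos}
Let $\xi,\eta\ne0$ and $t>0$. Then $\pz_t(\xi,\eta)>0$, unless $|\ga|=2-\al$ and
$\ga\xi>0>\ga\eta$. Also $\ff^{\,\xi}(1)>0$. If $\ga=2-\al$ and $\eta>0$, then
$K_1(\eta)>0$.
\end{lem}

\begin{proof}
By the inversion formula and the Riemann--Lebesgue lemma,
$\pz_1(\zeta,\zeta)\to\fp_1(0)$ as $|\zeta|\to\infty$. By scaling,
$\pz_u(\eta,\eta)>0$ for all small $u$. The Chapman--Kolmogorov equation and
continuity then show that once $\pz_t(\xi,\eta)$ is positive, it stays positive
at all later times. A zero at time $t$ would thus force it to vanish on $(0,t]$,
and so identically, by analyticity. But letting $z\downarrow0$ in
(\ref{laplace2}) gives
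\[
\int_0^\infty\pz_t(\xi,\eta)\,dt=\fa(\xi)+\fa(-\eta)-\fa(\xi-\eta).
\]
This is positive in the stated range, because $r\mapsto r^{\al-1}$ is strictly
increasing and strictly subadditive.

Next, by the Markov property and Fatou's lemma,
\[
\ff^{\,\xi}(1)\ge\int\pz_{1/2}(\xi,\zeta)\,\ff^{\,\zeta}(\tfrac12)\,d\zeta,
\qquad
K_1(\eta)\ge\int_0^\infty K_{1/2}(\zeta)\,\pz_{1/2}(\zeta,\eta)\,d\zeta.
\]
As $\ff^{\,\pm1}$ are probability densities, scaling shows that
$\ff^{\,\zeta}(\frac12)>0$ on some interval on each side of $0$. By (\ref{K}),
$K_1(\zeta)=\fp_1(0)\kappa_-\zeta^{\al-1}+O(\zeta)$ is positive for small
$\zeta>0$, and by scaling so is $K_{1/2}(\zeta)$. Both integrals are therefore
positive.
\end{proof}

\section{Appendix}

The following lemma depends only on Lemma \ref{La} and the identities
(\ref{green}) and (\ref{uA}).

\begin{lem}\label{Lu}
If $0\in A$ and (\ref{HA}) holds, then $\inf u_A>0$. If $\ga=2-\al$ and
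$P[X\le-2]>0$, then $\inf a^\dagger>0$.
\end{lem}

\begin{proof}
The second assertion concerns $u_{\{0\}}=a^\dagger$, so we treat both together.
For $w\notin A$ and $w\ne x$, the probability that $S^x$ visits $w$ before time
$\sigma_A^x$ is $G_A(x,w)/G_A(w,w)$. By the strong Markov property,
\begin{equation}\label{harn}
u_A(x)\ge\frac{G_A(x,w)}{G_A(w,w)}\,u_A(w)\ge p(w-x)u_A(w).
\end{equation}
Since $p$ has unbounded support, the second bound shows that it suffices to
prove $\liminf_{|x|\to\infty}u_A(x)>0$. By the first bound and (\ref{uA}), it
then suffices to find one $w\notin A$ with $u_{-A}(-w)u_A(w)>0$.

By reflection we may assume $\kappa_->0$, so that $u_{\pm A}(v)\to\infty$ as
$v\to-\infty$. Under (\ref{HA}) every large $w$ will do: apply the first
inequality of (\ref{harn}) to the pair $(w,-w)$ to get $u_A(w)>0$. In the second
case take $w=1$. Indeed $a(-1)>0$, and $a(1)\ge p(-j)a(1-j)>0$ for some $j\ge2$.
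\end{proof}

\end{document}
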